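\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the fluctuation-dissipation theorem for reversible diffusions in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reversible diffusion in a uniformly elliptic random environment with finite range of dependence, driven by a constant force of strength $\lambda$. Mathieu and Piatnitski constructed its steady state and differentiated it at $\lambda=0$, using regeneration times and scaling limits. We give a proof that needs neither. It rests on two inequalities. In a ball of radius $1/\lambda$, the steady state is at most a constant times the equilibrium measure. The time average of a divergence is at most a constant times $\lambda$ times the root mean square of the vector field. The proof covers all local observables in $H^{-1}$, in every dimension.
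\end{abstract}

\section{Introduction}

This paper is about the long time response of a particle, diffusing in a disordered medium, to a weak constant force. The fluctuation-dissipation principle predicts that, to first order, the response is a correlation computed at equilibrium. For reversible diffusions in a random environment, Gantert, Mathieu and Piatnitski \cite{GMP} proved this for the velocity, where it is called the Einstein relation. Mathieu and Piatnitski \cite{MP} then proved it for a large class of observables of the environment. Our purpose is to give a short proof of the latter theorem, including the existence of the objects it refers to.

\medskip
An environment $\omega$ is a field $x\mapsto\sigma^\omega(x)$ of symmetric $d\times d$ matrices on $\R^d$. We write $a^\omega=(\sigma^\omega)^2$ and $b^\omega=\frac12\dv a^\omega$. Translations act by $\sigma^{x.\omega}=\sigma^\omega(x+\cdot)$. A function $g$ of the environment has realizations $g^\omega(x)=g(x.\omega)$; in particular $a(\omega)=a^\omega(0)$. Let $\Q$ be the law of the environment, and let $\Q(g)$ denote the mean of $g$. For $V\subset\R^d$, let $\HH_V$ be the $\sigma$-field generated by $(\sigma^\omega(x))_{x\in V}$. The hypotheses are those of \cite{MP}.

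\medskip\noindent
{\bf Assumption 1.} $\Q$ is stationary and ergodic under translations.

\noindent
{\bf Assumption 2.} $\varkappa I\le a^\omega(x)\le\varkappa^{-1}I$ for all $x$ and $\omega$, where $\varkappa>0$ is a constant.

\noindent
{\bf Assumption 3.} Every field $\sigma^\omega$ is smooth.

\noindent
{\bf Assumption 4.} There is $R>0$ such that $\HH_V$ and $\HH_{V'}$ are independent whenever $V$ and $V'$ are at distance more than $R$.

\medskip
We let $\Omega$ be the set of all fields that satisfy Assumptions 2 and 3, with its Borel $\sigma$-field $\HH_{\R^d}$. A function has {\it range} $r$ if it is $\HH_{B_r}$-measurable, where $B_r$ is the open ball of radius $r$ around $0$. It is {\it local} if it has some finite range.

Fix a unit vector $e_1$ and write $x_1=x\cdot e_1$. The particle is the diffusion $X$ with generator
$$
\LL^{\lambda,\omega}=\tfrac12\dv(a^\omega\nabla\,\cdot\,)+\lambda a^\omega e_1\cdot\nabla .
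$$
Its law when started from $x$ is $P_x^{\lambda,\omega}$, and $\PP^\lambda=\Q(d\omega)P_0^{\lambda,\omega}$ is the annealed law. The environment seen from the particle is $\omega(s)=X(s).\omega$, and we set
$$
A_g(t)=\int_0^t g(\omega(s))\,ds .
$$
For $\lambda=0$ the measure $\Q$ is reversible for $\omega(\cdot)$. For $\lambda\ne0$ it is in general not even invariant, and its role is taken by the following object \cite{KK,MP}.

\begin{df}
A {\it steady state} is a Borel probability measure $\nu_\lambda$ on $\Omega$ such that $A_g(t)/t\to\nu_\lambda(g)$, $\PP^\lambda$-almost surely, whenever $g$ is bounded and local.
\end{df}

The natural observables for linear response are divergences $f=\dv F$, such as the components of the drift $b$. They form the space $H^{-1}$ when $F$ is square integrable, and the space $H^{-1}_\infty$ when $F$ is bounded. The space $\tilde H^{-1}_\infty$ is the closure in $H^{-1}_\infty$ of the divergences of bounded local fields. Section \ref{s:add} gives the precise definitions and makes sense of $A_f$.

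\begin{df}
A {\it weak steady state} is a continuous linear functional $\nu_\lambda$ on $\tilde H^{-1}_\infty$ such that, for each $f$ in this space and $\Q$-almost all $\omega$, we have $A_f(t)/t\to\nu_\lambda(f)$ in $L^1(P_0^{\lambda,\omega})$.
\end{df}

We prove the following two theorems under Assumptions 1--4.

\begin{theo}\label{t:exist}
Let $\lambda\neq0$.
\begin{itemize}
\item[(i)] The steady state exists.
\item[(ii)] Let $f$ belong to $\tilde H^{-1}_\infty$, or be a local element of $H^{-1}$. Then $A_f(t)/t$ converges $\PP^\lambda$-almost surely to a constant $\nu_\lambda(f)$.
\item[(iii)] If such an $f$ lies in $H^{-1}_\infty$, the convergence also holds in $L^p(P_0^{\lambda,\omega})$ for all $p<\infty$ and $\Q$-almost all $\omega$, and $|\nu_\lambda(f)|\le C|\lambda|\,\|f\|_{H^{-1}_\infty}$. In particular the weak steady state exists.
\end{itemize}
\end{theo}

\begin{theo}[Fluctuation-dissipation theorem]\label{t:fdt}
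Let $f$ belong to $\tilde H^{-1}_\infty$, or be a local element of $H^{-1}$. Then
$$
\lim_{\lambda\to0}\frac{\nu_\lambda(f)}{\lambda}=\bar\Gamma(f):=-2\,(f,b\cdot e_1)_{H^{-1}} .
$$
\end{theo}

At $\lambda=0$ the time average of $f$ vanishes, see \eqref{e:doob}, so this limit is the derivative of $\nu_\lambda(f)$ at $0$. By \cite{KV}, $-\bar\Gamma(f)$ is the asymptotic covariance of $A_f$ and $A_{b\cdot e_1}$ at equilibrium. It can also be written in terms of the corrector, see \eqref{e:gamma}.

These statements contain Theorems 1.5, 4.1, 4.2 and 5.1 and Corollaries 4.3 and 5.2 of \cite{MP}, where local observables are required to lie in $H^{-1}_\infty$. Along the way we recover the Lipschitz bound of \cite[Theorem 1.3]{MP} and the Einstein relation. We also show that $\nu_\lambda(g)\to\Q(g)$ for bounded local $g$, which was not obtained there. We do not treat the continuity of the effective variance, a separate result of \cite{MP}.

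\medskip
The proof in \cite{MP} lifts the diffusion to $\R^{d+1}$ and couples it with Bernoulli variables. It then builds regeneration times, bounds their exponential moments uniformly in $\lambda$, and passes to the limit in the renewal formula by means of an invariance principle in the scaling of \cite{LR}. We replace all of this by two inequalities, valid for $\lambda>0$:
\begin{align}
\nu_\lambda(g)&\le Ce^{\lambda(r+2R)}\,\Q(g)&&\text{for $g\ge0$ of range $r$},\label{e:I}\\
|\nu_\lambda(\dv F)|&\le C\lambda\,\nu_\lambda(|F|^2)^{1/2}&&\text{for local $F\in L^2(\Q)^d$}.\label{e:II}
\end{align}
The first holds because the particle reaches each hyperplane without having seen what lies beyond it. The second comes from time reversal. Together they show that $\nu_\lambda/\lambda$ is bounded for the $H^{-1}$ norm on observables of range at most $1/\lambda$, uniformly for small $\lambda$. It is therefore enough to find its limit on a dense set, and there the limit is given by It\^o's formula. Apart from textbook probability, the only external input is Aronson's Gaussian estimate, stated in \eqref{e:aronson}.

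The paper is arranged as follows. Section \ref{s:add} defines the additive functionals, and Section \ref{s:cont} proves the estimate behind \eqref{e:II}. These two sections do not use Assumption 4. In Section \ref{s:constr} we prove \eqref{e:I} and Theorem \ref{t:exist}. Section \ref{s:fdt} contains the proof of Theorem \ref{t:fdt}, and Section \ref{s:einstein} the Einstein relation.

\begin{rmk}
Gantert, Guo and Nagel \cite{GGN} prove an analogue of Theorem \ref{t:fdt} for i.i.d.\ conductances in $d\ge3$. Bou-Rabee and Xu \cite{BX} have recently obtained an algebraic rate in the Einstein relation for diffusions. Both works rely on regeneration times, adapted in the case of diffusions from those of Shen \cite{Sh}.

The closest precedent for our strategy is the work of Faggionato, Gantert and Salvi \cite{FGS} on one-dimensional Mott hopping. They deduce linear response from a bound on $d\nu_\lambda/d\nu_0$ in $L^p$, $p>2$, that is uniform in $\lambda$. Their bound is on the whole environment and its proof is one-dimensional. We observe that a bound on balls of radius $1/\lambda$ suffices, and that such a bound is easy in any dimension.

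Several other ideas are borrowed. Deducing a law of large numbers from absolute continuity on half-spaces follows Rassoul-Agha \cite{RA}, and Lemma \ref{l:01} is a zero-one law in the spirit of Kalikow \cite{Ka}. The weighted spectral gap in Lemma \ref{l:green} is used in \cite{Sh,GMP}. Lemma \ref{l:fb} rests on the decomposition of Lyons and Zheng \cite{LZ}, which \cite{MP} also use at equilibrium. Proposition \ref{p:div} refines the Girsanov argument of \cite[Appendix B]{MP} by keeping the time average of $|F|^2$ in place of its supremum. The averaging of conditional expectations in Proposition \ref{p:H-1} is modelled on Varadhan's treatment of closed forms, see \cite[Appendix 3]{KL}.
\end{rmk}

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and $\varkappa$. Replacing $e_1$ by $-e_1$ changes the signs of both $\lambda$ and $\bar\Gamma$, so we only consider $\lambda\ge0$.

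\section{Additive functionals}\label{s:add}

\subsection{The spaces $H^{-1}$, $H^{-1}_\infty$ and $\tilde H^{-1}_\infty$}

Write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega,\Q)$. The operators $U_xg(\omega)=g(x.\omega)$ form a strongly continuous unitary group on $L^2$. Let $D=(D_1,\dots,D_d)$ be its generator, with domain $\DD$, and let $L^2_{\rm pot}$ be the closure of $\{Du:u\in\DD\}$ in $(L^2)^d$.

The Hilbert space $H^{-1}$ consists of the linear forms on $\DD$ that are continuous for the seminorm $(\frac12\Q(Du\cdot aDu))^{1/2}$. A function $f\in L^2$ is identified with the form $u\mapsto\Q(fu)$. For $F\in(L^2)^d$, the element $\dv F$ of $H^{-1}$ is the form $u\mapsto-\Q(F\cdot Du)$, and $\|\dv F\|_{H^{-1}}\le C\|F\|_2$. By the Riesz theorem, each $f\in H^{-1}$ has a unique representation
\begin{equation}\label{e:riesz}
f=-\tfrac12\dv(a\tilde f),\quad \tilde f\in L^2_{\rm pot},\qquad\text{and}\qquad (f,g)_{H^{-1}}=\tfrac12\Q(\tilde f\cdot a\tilde g).
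\end{equation}
The space $H^{-1}_\infty$ consists of the $f=\dv F$ with $F$ bounded, and $\|f\|_{H^{-1}_\infty}$ is the infimum of $\|F\|_\infty$ over all such $F$. Its subspace $\tilde H^{-1}_\infty$ is the closure of $\{\dv F: F\text{ bounded and local}\}$.

Fix a smooth even probability density $\rho$ with compact support in $B_1$. Put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $g_\eps=\int\rho_\eps(x)U_xg\,dx$. If $f=\dv F$, then $f_\eps:=\dv F_\eps$ is a function in $L^2$. It depends only on $f$, because $\Q(f_\eps u)=\langle f,u_\eps\rangle$, and it tends to $f$ in $H^{-1}$ as $\eps\to0$. We say that $f\in H^{-1}$ has range $r$ if each $f_\eps$ has range $r+\eps$, and that $f$ is local if this holds for some $r$. The divergence of a local field is local, but a local $f=\dv F$ need not come with a local $F$.

\subsection{Extension of $A_f$ to $H^{-1}$}

\begin{lm}\label{l:fb}
Let $F\in(L^2)^d$ and $f=\dv F$. As $\eps\to0$, the processes $A_{f_\eps}$ converge in $L^2(\PP^0)$, uniformly on bounded time intervals, to a continuous process $A_f$. For all $t,\eta,\theta>0$,
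\begin{gather}
\EE^0\Big[\sup_{s\le t}A_f(s)^2\Big]\le Ct\|F\|_2^2,\label{e:doob}\\
\PP^0\Big(\sup_{s\le t}|A_f(s)|>\frac{3\eta}{2\varkappa}A_{|F|^2}(t)+\frac{3\theta}{\eta}\Big)\le4e^{-\theta}.\label{e:exp}
\end{gather}
\end{lm}

\begin{proof}
Suppose first that $F$ has smooth realizations, and read $A_f(s)$ as the integral of $\dv F^\omega(X(\cdot))$ over $[0,s]$. Under $\PP^0$, converting the Stratonovich integral to It\^o form gives
$$
I(s):=\int_0^s(a^{-1}F)^\omega(X)\circ dX=M(s)+\tfrac12A_f(s),
$$
where $M$ is a continuous martingale with bracket $A_{F\cdot a^{-1}F}\le\varkappa^{-1}A_{|F|^2}$.

The transition density of $\LL^{0,\omega}$ is symmetric and $\Q$ is stationary. Hence the map
$$
(\omega,X)\mapsto\big(X(t).\omega,\ X(t-\cdot)-X(t)\big)
$$
preserves $\PP^0$ on the time interval $[0,t]$. It reverses the order of the increments of $A_f$. It reverses both the order and the sign of the increments of $I$, which is a limit of trapezoidal sums. If $\hat M$ denotes $M$ composed with this map, we get $\hat M(t)-\hat M(t-s)=-I(s)-\frac12A_f(s)$, and therefore
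$$
A_f(s)=-M(s)-\hat M(t)+\hat M(t-s),\qquad 0\le s\le t .
$$
Now \eqref{e:doob} follows from Doob's inequality. The maximal inequality for the supermartingales $\exp(\pm\eta M-\frac{\eta^2}2\langle M\rangle)$ shows that
$$
\sup_{s\le t}|M(s)|\le\frac{\eta}{2\varkappa}A_{|F|^2}(t)+\frac\theta\eta
$$
outside an event of probability $2e^{-\theta}$. The same is true of $\hat M$, since $A_{|F|^2}(t)$ is invariant under the reversal. This gives \eqref{e:exp}.

For general $F$, estimate \eqref{e:doob} applied to $F_\eps-F_{\eps'}$ shows that $A_{f_\eps}$ is Cauchy. Both inequalities pass to the limit, since $A_{|F_\eps|^2}(t)\to A_{|F|^2}(t)$ in $L^1(\PP^0)$.
\end{proof}

The map $f\mapsto A_f$ is linear and continuous. It agrees with the ordinary time integral when $f$ is a function in $L^2$, and also when $F$ has smooth realizations. It is thus the extension used in \cite{MP}.

By Girsanov's theorem, on the time interval $[0,t]$ the law $\PP^\lambda$ has density $Z_t=\exp(\lambda N(t)-\frac{\lambda^2}{2}\langle N\rangle(t))$ with respect to $\PP^0$, where $N$ is the martingale part of $e_1\cdot X$. So $A_f$ is defined under $\PP^\lambda$ as well. Since $\langle N\rangle(t)\le t/\varkappa$,
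\begin{equation}\label{e:gir}
\EE^0[Z_t^2]\le e^{\lambda^2t/\varkappa}.
\end{equation}

\section{Continuity of steady states}\label{s:cont}

Let $\lambda>0$. For $f$ in $L^1$ or in $H^{-1}$, set
$$
[f]_\lambda=\limsup_{t\to\infty}\frac{|A_f(t)|}{t}.
$$
This is a random variable, subadditive in $f$. Inequalities involving it are meant $\PP^\lambda$-almost surely.

\begin{prop}\label{p:div}
Let $F\in(L^2)^d$ and $f=\dv F$. If $[\,|F|^2]_\lambda\le m^2$ for a constant $m\ge0$, then $[f]_\lambda\le C\lambda m$. If $F$ is bounded, then $\sup_{t\ge1}|A_f(t)|/t$ has finite moments of all orders under $\PP^\lambda$.
\end{prop}

\begin{proof}
Fix $\eta>0$. Take $t=n$ and $\theta=(2+\varkappa^{-1})\lambda^2n+y$ in \eqref{e:exp}, where $n\geq1$ is an integer and $y\ge0$. By the Cauchy-Schwarz inequality and \eqref{e:gir}, the event there has $\PP^\lambda$-probability at most $2e^{-\lambda^2n-y/2}$. Summing over $n$, we find a random variable $Y\ge0$ with an exponential tail such that, for all $n\ge1$,
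$$
\sup_{s\le n}|A_f(s)|\le C\Big(\eta A_{|F|^2}(n)+\frac{\lambda^2n+Y}{\eta}\Big).
$$
This proves the second claim. It also gives $[f]_\lambda\le C(\eta m^2+\lambda^2/\eta)$, and we optimize over $\eta$.
\end{proof}

In particular, in any ergodic environment,
\begin{equation}\label{e:lip}
[f]_\lambda\le C\lambda\|f\|_{H^{-1}_\infty}\qquad\text{for all } f\in H^{-1}_\infty .
\end{equation}

\section{Construction of steady states}\label{s:constr}

From now on Assumption 4 is in force. The process $\lambda X(\cdot/\lambda^2)$ is the diffusion with force $1$ in the environment $\sigma^\omega(\cdot/\lambda)$. This change of scale multiplies all ranges by $\lambda$ and leaves $\varkappa$ unchanged. In Sections \ref{ss:occ} and \ref{ss:lln} we therefore take $\lambda=1$ and drop it from the notation. Recall that our constants do not depend on $R$.

\subsection{Occupation times}\label{ss:occ}

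The generator is a uniformly elliptic operator in divergence form plus a bounded drift. By Aronson's theorem \cite[Theorem 7]{Ar}, the transition density satisfies, for all $\omega$ and $0<t\le2$,
\begin{equation}\label{e:aronson}
c\,t^{-d/2}e^{-C|z|^2/t}\le p^\omega_t(x,x+z)\le C\,t^{-d/2}e^{-c|z|^2/t}.
\end{equation}
No bound on the derivatives of $a^\omega$ is involved.

\begin{lm}\label{l:green}
There is a deterministic function $\Phi\ge0$ with $\int\Phi\le C$ such that, for all $\omega$, $x$ and $z$,
$$
\int_0^\infty p^\omega_t(x,x+z)\,dt\le e^{z_1}\Phi(z).
$$
\end{lm}

\begin{proof}
Let $q_t(x,y)=e^{x_1-y_1}p_t^\omega(x,y)$. Iterating the upper bound in \eqref{e:aronson}, and absorbing the factor $e^{|z|}$, we get
\begin{equation}\label{e:q}
q_t(x,x+z)\le Ct^{-d/2}e^{Ct-c|z|^2/t}\qquad\text{for all }t>0 .
\end{equation}
The generator equals $\frac12e^{-2x_1}\dv(e^{2x_1}a^\omega\nabla\,\cdot\,)$, so it is symmetric in $L^2(e^{2x_1}dx)$. For $u\in C_c^\infty(\R^d)$ and $v=e^{x_1}u$,
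$$
\int|\nabla u|^2e^{2x_1}=\int|\nabla v-ve_1|^2=\int\big(|\nabla v|^2+v^2\big)\ge\int u^2e^{2x_1}.
$$
The semigroup thus has norm at most $e^{-\varkappa t/2}$ on this space. Equivalently, the operator with kernel $q_t$ has norm at most $e^{-\varkappa t/2}$ on $L^2(dx)$. For $t\ge2$, the semigroup property and \eqref{e:q} now give
$$
q_t(x,y)\le\|q_1(x,\cdot)\|_{L^2(dx)}\,e^{-\varkappa(t-2)/2}\,\|q_1(\cdot,y)\|_{L^2(dx)}\le Ce^{-\varkappa t/2}.
$$
A geometric mean of this bound and \eqref{e:q}, with a small weight on the latter, yields $q_t(x,x+z)\le Ce^{-ct-c|z|^2/t}$ for $t\ge2$. Let $\Phi(z)$ be the integral of the last bound over $t\ge2$, plus the integral of the right side of \eqref{e:q} over $t<2$.
\end{proof}

For $j\in\mathbb Z$, let $T_j$ be the hitting time of the hyperplane $\{x_1=j\}$. By Lemma \ref{l:green}, the expected time spent in $\{x_1\le j\}$ under $P_0^\omega$ is at most $Ce^j$. In particular $T_j<\infty$ almost surely for $j\ge0$. Next, the lower bound in \eqref{e:aronson} and the strong Markov property at $T_j$ give
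$$
c\,P_0^\omega(T_j\le t)\le\int_0^{t+2}P_0^\omega\big(|e_1\cdot X(s)-j|<\tfrac12\big)\,ds .
$$
Summing over $j$, or taking $j=-k$ and letting $t\to\infty$, we obtain for all $\omega$
\begin{equation}\label{e:hit}
\sum_{j\ge0}P_0^\omega(T_j\le t)\le C(t+2),\qquad P_0^\omega(T_{-k}<\infty)\le Ce^{-k}.
\end{equation}

For $j\ge1$, let $\GG_j$ be generated by $\HH_{\{x_1\le j\}}$ and the path stopped at $T_j$. The quenched law of this stopped path depends only on the environment in $\{x_1\le j\}$. By Assumption 4,
\begin{equation}\label{e:indep}
\GG_j\ \text{ and }\ \HH_{\{x_1\ge j+2R\}}\ \text{ are independent under }\PP .
\end{equation}

The next estimate is the key step.

\begin{prop}\label{p:occ}
Let $r\ge0$ and let $g\ge0$ be $\HH_{\{x_1\ge-r\}}$-measurable. Then
$$
\EE[A_g(t)]\le Ce^{r+2R}\,(t+2)\,\Q(g).
$$
\end{prop}

\begin{proof}
Put $L=r+2R$. Partition $\R^d$ into the half-space $S_0=\{y_1<L+1\}$ and the slabs $S_j=\{L+j\le y_1<L+j+1\}$, $j\ge1$. The set $S_j$ is not visited before $T_j$, where $T_0=0$. By the strong Markov property and Lemma \ref{l:green}, the time spent in $S_j$ contributes to $\EE[A_g(t)]$ at most
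$$
e^{L+1}\int_{S_j}\EE\Big[{\bf 1}_{\{T_j\le t\}}\,\Phi\big(y-X(T_j)\big)\,g(y.\omega)\Big]\,dy .
$$
For $j\ge1$ and $y\in S_j$, the factor $g(y.\omega)$ is $\HH_{\{x_1\ge j+2R\}}$-measurable, so it is independent of the other two by \eqref{e:indep}. For $j=0$ the other two factors are deterministic. In both cases the contribution is at most $e^{L+1}\,\Q(g)\,\PP(T_j\le t)\int\Phi$. Sum over $j$ and use \eqref{e:hit}.
\end{proof}

\subsection{The law of large numbers}\label{ss:lln}

Fix $g\ge0$ in $L^1$, of range $r$. By Proposition \ref{p:occ}, $A_g(t)$ is almost surely finite for all $t$. To an event $\mathcal E$ determined by the process $A_g$ we associate the functions
$$
h(\omega)=P_0^\omega(\mathcal E),\qquad h_k(\omega)=P_0^\omega(\mathcal E,\ T_{-k}=\infty),\quad k\ge1 .
$$
Then, using \eqref{e:hit} for the last inequality,
\begin{equation}\label{e:hk}
h_k\ \text{ is }\HH_{\{x_1\ge-k-r\}}\text{-measurable},\qquad h_k\le h\le h_k+Ce^{-k}.
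\end{equation}

\begin{lm}\label{l:01}
The upper and lower limits of $A_g(t)/t$ are almost surely constant.
\end{lm}

\begin{proof}
Let $\mathcal E$ be the event that a given one of these limits is at most a given number, and suppose that $\PP(\mathcal E)>0$. By \eqref{e:hk} we can fix $k$ with $\Q(h_k)>0$. Let $B$ be the unit ball centered at $(k+r+2R+1)e_1$. By \eqref{e:aronson} there is $\delta>0$ such that $p_1^\omega(x,x+z)\ge\delta$ for all $\omega$, all $x$ and all $z\in B$.

The event $\mathcal E$ is almost surely unchanged by a time shift. The Markov property at time $T_j+1$, followed by \eqref{e:indep}, gives
$$
\PP(\mathcal E\,|\,\GG_j)=\EE\big[h(\omega(T_j+1))\,\big|\,\GG_j\big]
\ge\delta\int_B\EE\big[h_k\big((X(T_j)+z).\omega\big)\,\big|\,\GG_j\big]\,dz=\delta\,|B|\,\Q(h_k).
$$
The $\sigma$-fields $\GG_j$ increase to the full $\sigma$-field, so the left side tends to ${\bf 1}_{\mathcal E}$ almost surely. Hence $\PP(\mathcal E)=1$.
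\end{proof}

\begin{prop}\label{p:lln}
Almost surely, $A_g(t)/t$ converges to a constant $\nu(g)\le Ce^{r+2R}\Q(g)$.
\end{prop}

\begin{proof}
For $s\ge0$ consider the random sequence
$$
\xi(s)=\big(A_g(s+n+1)-A_g(s+n)\big)_{n\ge0}.
$$
Let $\mu$ be the law of $\xi(0)$ under $\PP$. For $t\ge1$, let $\mu_t$ be the average over $s\in[0,t]$ of the laws of $\xi(s)$. Given a Borel set $\Lambda$ of sequences, take $\mathcal E=\{\xi(0)\in\Lambda\}$. The Markov property, \eqref{e:hk} and Proposition \ref{p:occ} give, for every $k$,
$$
\mu_t(\Lambda)=\frac1t\,\EE[A_h(t)]\le Ce^{k+r+2R}\mu(\Lambda)+Ce^{-k}.
$$
So $\mu_t\ll\mu$, and the densities are uniformly integrable. By the Dunford-Pettis theorem, along some sequence $t\to\infty$ the measures $\mu_t$ converge on every Borel set to a probability measure $\mu_\infty\ll\mu$.

The shift of sequences changes $\mu_t(\Lambda)$ by at most $1/t$, so $\mu_\infty$ is stationary. The mean of the initial coordinate under $\mu_t$ is at most $\EE[A_g(t+1)]/t$, which is bounded in $t$. By truncation, this coordinate is also integrable under $\mu_\infty$. Birkhoff's theorem shows that the Ces\`aro means of the sequence converge to a finite limit $\mu_\infty$-almost surely, hence with positive $\mu$-probability.

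Since $A_g$ is nondecreasing, it follows that $A_g(t)/t$ has a finite limit with positive probability. The two constants in Lemma \ref{l:01} are therefore equal and finite. The bound on $\nu(g)$ follows from Fatou's lemma and Proposition \ref{p:occ}.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}

We return to a general $\lambda>0$. By scaling and linearity, Proposition \ref{p:lln} gives an almost sure limit $\nu_\lambda(g)$ for every local $g\in L^1$, and proves \eqref{e:I}.

\begin{proof}[Proof of (i)]
The functional $\nu_\lambda$ is linear and positive, and $\nu_\lambda(1)=1$. By \eqref{e:I}, on each $\HH_{B_n}$ it is given by a probability measure with bounded density with respect to $\Q$. These measures are consistent, and $\Omega$ is the projective limit of the Polish spaces of smooth fields on $B_n$ that satisfy the bounds of Assumption 2. Kolmogorov's extension theorem provides the required measure on $\Omega$.
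\end{proof}

For the remaining assertions, and for Theorem \ref{t:fdt}, we combine \eqref{e:I} with Proposition \ref{p:div}.

\begin{prop}\label{p:H-1}
If $f\in H^{-1}$ has range $r_0$, then
$$
[f]_\lambda\le Ce^{C\lambda(r_0+R)}\,\lambda\,\|f\|_{H^{-1}} .
$$
\end{prop}

\begin{proof}
By \eqref{e:riesz}, $f=\dv F$ with $\|F\|_2\le C\|f\|_{H^{-1}}$. The field $F$ need not be local, so we localize it at scale $r=r_0+1/\lambda$. Let $\Pi_z$ be the conditional expectation given $\HH_{z+B_{3r}}$, so that $U_x\Pi_z=\Pi_{z+x}U_x$. Define
$$
G=\int\rho_r(z)\,\Pi_zF\,dz,\qquad g=\int\nabla\rho_r(z)\cdot\Pi_zF\,dz .
$$
Both have range $4r$. Moreover $\|G\|_2\le\|F\|_2$ and $\|g\|_2\le Cr^{-1}\|F\|_2\le C\lambda\|F\|_2$. We claim that
\begin{equation}\label{e:loc}
A_f=A_{\dv G}+A_g .
\end{equation}
Let $G^\eps$ and $g^\eps$ be built in the same way from $F_\eps$, with $\eps<r$. Then
$$
U_xG^\eps=\int\rho_r(z-x)\,\Pi_zU_xF_\eps\,dz .
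$$
Differentiating in $L^2$ at $x=0$ gives $\dv G^\eps=\int\rho_r(z)\Pi_zf_\eps\,dz-g^\eps$. As $f_\eps$ has range $2r$, we have $\Pi_zf_\eps=f_\eps$ for $|z|<r$. Thus $f_\eps=\dv G^\eps+g^\eps$. Since $G^\eps\to G$ and $g^\eps\to g$ in $L^2$, letting $\eps\to0$ and using \eqref{e:doob} proves \eqref{e:loc}.

The functions $|G|^2$ and $|g|$ are local and integrable. By \eqref{e:loc}, Proposition \ref{p:div} and \eqref{e:I},
$$
[f]_\lambda\le C\lambda\,\nu_\lambda(|G|^2)^{1/2}+\nu_\lambda(|g|)\le Ce^{\lambda(4r+2R)}\,\lambda\,\|F\|_2 .
$$
It remains to note that $\lambda r=\lambda r_0+1$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $f\in H^{-1}$ have range $r_0$. Each $f_\eps$ is a local function in $L^2$, so $A_{f_\eps}(t)/t$ converges to a constant. For $\eps\le1$ the difference $f-f_\eps$ has range $r_0+1$, and it tends to $0$ in $H^{-1}$. By Proposition \ref{p:H-1}, the upper and lower limits of $A_f(t)/t$ lie within a deterministic $o(1)$ of $\nu_\lambda(f_\eps)$ as $\eps\to0$. So they are equal and constant. For $f\in\tilde H^{-1}_\infty$, argue in the same way, approximating $f$ by local elements and using \eqref{e:lip}. This proves (ii).

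If $f\in H^{-1}_\infty$, the second part of Proposition \ref{p:div} shows that, for almost all $\omega$, the variable $\sup_{t\ge1}|A_f(t)|/t$ lies in every $L^p(P_0^{\lambda,\omega})$, $p<\infty$. Dominated convergence and \eqref{e:lip} give (iii).
\end{proof}

\section{Fluctuation-dissipation theorem}\label{s:fdt}

\begin{lm}\label{l:cont}
If $g$ is bounded and local, then $\nu_\lambda(g)\to\Q(g)$ as $\lambda\to0$.
\end{lm}

\begin{proof}
We mollify $g$ at a large scale $n$. Since $U_xg-g=\dv\big(x\int_0^1U_{sx}g\,ds\big)$, we have $\|g_n-g\|_{H^{-1}_\infty}\le n\|g\|_\infty$. If $g$ has range $r$, then \eqref{e:lip} and \eqref{e:I} give
$$
|\nu_\lambda(g)-\Q(g)|\le C\lambda n\|g\|_\infty+Ce^{\lambda(r+n+2R)}\,\|g_n-\Q(g)\|_1 .
$$
Let $\lambda\to0$ and then $n\to\infty$. The last norm tends to $0$ by the mean ergodic theorem.
\end{proof}

We now rewrite $\bar\Gamma$. For $e\in\R^d$, let $\nabla\chi_e\in L^2_{\rm pot}$ be the field that \eqref{e:riesz} associates with $b\cdot e=\frac12\dv(ae)$. This is the gradient of the corrector, and it is characterized by
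\begin{equation}\label{e:corr}
\Q\big(v\cdot a(e+\nabla\chi_e)\big)=0\qquad\text{for all }v\in L^2_{\rm pot}.
\end{equation}
Hence
\begin{equation}\label{e:gamma}
\bar\Gamma(f)=-\Q(\tilde f\cdot a\nabla\chi_{e_1})=\Q(\tilde f\cdot ae_1).
\end{equation}
When there is a stationary corrector $\chi_{e_1}\in\DD$, the middle expression equals $-2\langle f,\chi_{e_1}\rangle$.

\begin{proof}[Proof of Theorem \ref{t:fdt}]
Let $\mathcal S$ be the set of mollifications of bounded local functions. Bounded local functions are dense in $L^2$. Mollification is continuous from $L^2$ to $\DD$, and $u_\eps\to u$ in $\DD$ when $u\in\DD$. Therefore $\{D\phi:\phi\in\mathcal S\}$ is dense in $L^2_{\rm pot}$.

For $\phi\in\mathcal S$, the field $aD\phi$ is bounded and local, with smooth realizations. Put $\LL\phi=\frac12\dv(aD\phi)$. By It\^o's formula, under $\PP^\lambda$ the process
$$
\phi(\omega(t))-\phi(\omega(0))-A_{\LL\phi}(t)-\lambda A_{D\phi\cdot ae_1}(t)
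$$
is a martingale whose bracket is $O(t)$. Dividing by $t$ and letting $t\to\infty$, we get
$$
\nu_\lambda(\LL\phi)=-\lambda\,\nu_\lambda(D\phi\cdot ae_1).
$$
Consequently, for a local $f\in H^{-1}$,
$$
\frac{\nu_\lambda(f)}{\lambda}=\nu_\lambda(D\phi\cdot ae_1)+\frac{\nu_\lambda(f+\LL\phi)}{\lambda}.
$$
As $\lambda\to0$, the first term tends to $\Q(D\phi\cdot ae_1)$ by Lemma \ref{l:cont}. To the second we apply Proposition \ref{p:H-1}. The element $f+\LL\phi=\frac12\dv(a(D\phi-\tilde f))$ has a fixed range, so the exponential factor tends to $1$, and
$$
\limsup_{\lambda\to0}\Big|\frac{\nu_\lambda(f)}{\lambda}-\Q(D\phi\cdot ae_1)\Big|\le C\|D\phi-\tilde f\|_2 .
$$
The constant does not depend on $\phi$. Letting $D\phi\to\tilde f$ and using \eqref{e:gamma} proves the theorem for local $f$.

Finally, the functionals $\nu_\lambda/\lambda$ and $\bar\Gamma$ all have norm at most $C$ on $\tilde H^{-1}_\infty$, by Theorem \ref{t:exist}(iii) and the definition of $\bar\Gamma$. The convergence therefore extends from the local elements to the whole of this space.
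\end{proof}

\section{Einstein relation}\label{s:einstein}

The effective covariance $\Sigma$ of the unforced diffusion is given by the classical formula
$$
e\cdot\Sigma e'=\Q\big((e+\nabla\chi_e)\cdot a(e'+\nabla\chi_{e'})\big).
$$

\begin{cor}[\cite{GMP}]
For $\lambda>0$, $X(t)/t$ converges $\PP^\lambda$-almost surely to a constant vector $\ell(\lambda)$. Moreover $\ell(\lambda)/\lambda\to\Sigma e_1$ as $\lambda\to0$.
\end{cor}

\begin{proof}
The process $e\cdot X-A_{b\cdot e}-\lambda A_{e\cdot ae_1}$ is a martingale whose bracket is $O(t)$. By Theorem \ref{t:exist}, the limit exists and $e\cdot\ell(\lambda)=\nu_\lambda(b\cdot e)+\lambda\nu_\lambda(e\cdot ae_1)$. Theorem \ref{t:fdt}, Lemma \ref{l:cont} and \eqref{e:gamma} give
$$
\frac{e\cdot\ell(\lambda)}{\lambda}\longrightarrow\Q\big((\nabla\chi_e+e)\cdot ae_1\big),
$$
and the right side equals $e\cdot\Sigma e_1$ by \eqref{e:corr}.
\end{proof}

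\begin{thebibliography}{99}

\bibitem{Ar} Aronson, D.G. (1968)\\
Non-negative solutions of linear parabolic equations.\\
{\em Ann. Scuola Norm. Sup. Pisa} {\bf 22} (4), 607--694.

\bibitem{BX} Bou-Rabee, A., Xu, R. (2026)\\
Quantitative Einstein relation for reversible diffusions in a random environment.\\
arXiv:2605.26082.

\bibitem{FGS} Faggionato, A., Gantert, N., Salvi, M. (2019)\\
Einstein relation and linear response in one-dimensional Mott variable-range hopping.\\
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 55} (3), 1477--1508.

\bibitem{GGN} Gantert, N., Guo, X., Nagel, J. (2017)\\
Einstein relation and steady states for the random conductance model.\\
{\em Ann. Probab.} {\bf 45} (4), 2533--2567.

\bibitem{GMP} Gantert, N., Mathieu, P., Piatnitski, A. (2012)\\
Einstein relation for reversible diffusions in a random environment.\\
{\em Comm. Pure Appl. Math.} {\bf 65} (2), 187--228.

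\bibitem{Ka} Kalikow, S.A. (1981)\\
Generalized random walk in a random environment.\\
{\em Ann. Probab.} {\bf 9}, 753--768.

\bibitem{KL} Kipnis, C., Landim, C. (1999)\\
{\em Scaling limits of interacting particle systems.} Springer, Berlin.

\bibitem{KV} Kipnis, C., Varadhan, S.R.S. (1986)\\
Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.\\
{\em Comm. Math. Phys.} {\bf 104}, 1--19.

\bibitem{KK} Komorowski, T., Krupa, G. (2004)\\
The existence of a steady state for a perturbed symmetric random walk on a random lattice.\\
{\em Probab. Math. Statist.} {\bf 24} (1), 121--144.

\bibitem{LR} Lebowitz, J.L., Rost, H. (1994)\\
The Einstein relation for the displacement of a test particle in a random environment.\\
{\em Stochastic Process. Appl.} {\bf 54} (2), 183--196.

\bibitem{LZ} Lyons, T.J., Zheng, W. (1988)\\
A crossing estimate for the canonical process on a Dirichlet space and a tightness result.\\
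{\em Ast\'erisque} {\bf 157--158}, 249--271.

\bibitem{MP} Mathieu, P., Piatnitski, A. (2018)\\
Steady states, fluctuation-dissipation theorems and homogenization for reversible diffusions in a random environment.\\
{\em Arch. Ration. Mech. Anal.} {\bf 230}, 277--320; arXiv:1601.02944.

\bibitem{RA} Rassoul-Agha, F. (2003)\\
The point of view of the particle on the law of large numbers for random walks in a mixing random environment.\\
{\em Ann. Probab.} {\bf 31} (3), 1441--1463.

\bibitem{Sh} Shen, L. (2003)\\
On ballistic diffusions in random environment.\\
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39} (5), 839--876.

\end{thebibliography}
\end{document}
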